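# A short proof of the classification of KK-contractible simple C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Elliott, Gong, Lin and Niu that separable, simple, stably projectionless, KK-contractible C\*-algebras of finite nuclear dimension are classified by their scaled tracial cones. KK-theory solves the relevant lifting and uniqueness problems only after an auxiliary representation has been added. We show that every such representation is already present in the ultrapower of the target, orthogonal to the ideal that carries the problem. Existence and uniqueness of lifts then take a few lines each.

## 1. Introduction

For a C\*-algebra $A$, let $\widetilde T(A)$ be the cone of densely finite lower semicontinuous traces, with the topology of pointwise convergence on the Pedersen ideal. Let $\Sigma_A(\tau)=\|\tau\|\in[0,\infty]$, and let $T(A)$ be the set of tracial states. Call $A$ *KK-contractible* if $KK(A,A)=0$. A *Razak algebra* is a finite direct sum of algebras
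$$R(k,n)=\{f\in C([0,1],M_{k(n+1)}) : f(0)=c^{\oplus n}\oplus 0_k,\ f(1)=c^{\oplus (n+1)}\text{ for some }c\in M_k\}.$$

**Theorem A** (Elliott–Gong–Lin–Niu [EGLN]). *Let $A$ and $B$ be separable, simple, stably projectionless, KK-contractible C\*-algebras of finite nuclear dimension.*

1. *For every isomorphism of topological cones $\Gamma:\widetilde T(B)\to\widetilde T(A)$ with $\Sigma_A\circ\Gamma=\Sigma_B$, there is an isomorphism $\Phi:A\to B$ with $\tau\circ\Phi=\Gamma(\tau)$ for all $\tau$. Thus $(\widetilde T,\Sigma)$ is a complete invariant.*
2. *$A$ is an inductive limit of Razak algebras.*

In [EGLN, Theorem 7.5] the hypothesis "stably projectionless" is replaced by $\widetilde T(A)\neq\{0\}$. That version is covered too. If $A$ has a nonzero trace and $p\in A\otimes\mathcal K$ is a nonzero projection, then $p(A\otimes\mathcal K)p$ is unital and has a tracial state, which contradicts $K_0(A)=0$.

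### Previous work

The proof in [EGLN] goes through tracial approximation. It uses the structure theory of the companion paper [EGLN2], the quasidiagonality theorem of Tikuisis, White and Winter, a non-unital version of Winter's classification by embeddings, and Robert's classification of limits of one-dimensional NCCW complexes. Gong and Lin [GL] extended this method to general K-theory.

Nawata [N] gave a proof without tracial approximation for monotracial $M_{2^\infty}$-stable algebras, using the stable uniqueness theorem of [EGLN]. The preprint [OAI] classifies the algebras $A\otimes\mathcal W\otimes\mathcal K$ by traces, even for non-simple $A$, where $\mathcal W$ is the Razak–Jacelon algebra. There the tensor factor $\mathcal W$ is a hypothesis, which it is not in Theorem A.

For unital algebras there is an abstract approach through the trace-kernel extension, due to Schafhauser [S1, S2] and Carrión–Gabe–Schafhauser–Tikuisis–White [CGSTW]. It uses complemented partitions of unity, separable stability of the trace-kernel ideal, the Elliott–Kucerovsky absorption theorem [EK], and a KK-uniqueness theorem that removes the auxiliary summand from stable uniqueness. The last step was recently streamlined by Hua and White [HW] and settled in general by Szabó [Sz], through $K_1$-injectivity of Paschke duals.

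### What is new

We prove Theorem A in full. The proof uses no tracial approximation, no quasidiagonality theorem and no prior classification of C\*-algebras. It also uses none of the four ingredients of the abstract approach just listed. The results we quote are stated in Section 2, and all of them predate [EGLN].

We keep Schafhauser's strategy of classifying maps modulo the trace-kernel ideal and then lifting. The new point is Lemma 1 and its use in Proposition 2. Instead of showing that an extension *absorbs* an auxiliary representation, we *embed* their sum in the ultrapower, fixing the original extension pointwise. There is then no summand to remove.

The estimate behind Lemma 1 is the excision-and-comparison argument of Kirchberg and of Matui and Sato [MS] (see also [EK]). Propositions 3 and 4 are known [CETW]. We prove them directly, replacing complemented partitions of unity by a convexity argument; related averaging arguments appear in [Oz] and [OAI]. The reduction to a compact trace space is as in [EGLN] and [CE], and the subsequence argument in Section 6 is a form of intertwining by reparametrization [G].

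## 2. Quoted results

Homomorphisms are \*-homomorphisms, and simple algebras are nonzero. We write $C^\dagger$ for the unitization of $C$, $\operatorname{her}(c)$ for the hereditary subalgebra generated by $c\geq0$, and $d_\tau(c)=\lim_m\tau(c^{1/m})$. Fix a free ultrafilter $\omega$ on $\mathbb N$.

We use freely the Choi–Effros lifting theorem, Kaplansky's density theorem, and Kirchberg's $\varepsilon$-test [Ki, Lemma A.1]. The last is the diagonal argument by which countably many conditions on bounded elements of an ultrapower can be solved exactly, once each finite set of them can be solved approximately.

### Regularity

Let $\mathcal P$ be the class of separable, simple, nuclear, $\mathcal Z$-stable, stably projectionless C\*-algebras. It is closed under stable isomorphism [TW, §3]. It contains the algebras of Theorem A by [Ti], and this is our only use of the hypothesis of finite nuclear dimension. Let $C\in\mathcal P$.

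**(R1)** Lower semicontinuous quasitraces on $C$ are traces, and $\widetilde T(C)\ne\{0\}$. For nonzero positive $e$ in the Pedersen ideal, $\{\tau:\tau(e)=1\}$ is a base of $\widetilde T(C)$ and a compact metrizable Choquet simplex. Restriction identifies $\widetilde T(C\otimes\mathcal K)$ with $\widetilde T(H)$ for each nonzero hereditary subalgebra $H\subseteq C\otimes\mathcal K$. See [TT, Proposition 3.4] and the summary in [CE, §1.1].

**(R2)** If $a,b\in(C\otimes\mathcal K)_+$ and $d_\tau(a)<d_\tau(b)$ for all nonzero $\tau\in\widetilde T(C)$, then $a$ is Cuntz subequivalent to $b$. Hence for each $\delta>0$ there is $r$ with $r^*r=(a-\delta)_+$ and $rr^*\in\operatorname{her}(b)$. See [Rø2, Theorem 4.5] and [ERS, §6].

**(R3)** Every continuous linear function $\widetilde T(C)\to[0,\infty)$ that vanishes only at $0$ has the form $\tau\mapsto d_\tau(c)$ with $c\in(C\otimes\mathcal K)_+$ [ERS, Theorem 6.6].

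**(R4)** If $H,H'\subseteq C\otimes\mathcal K$ are hereditary subalgebras with $\|\tau|_H\|=\|\tau|_{H'}\|$ for all $\tau\in\widetilde T(C)$, then there is an isomorphism $H\to H'$ preserving every such $\tau$. Indeed, the right ideals they generate are isomorphic Hilbert modules by [Ro, Theorem 1.2], a consequence of almost stable rank one. So $H=\operatorname{her}(x^*x)$ and $H'=\operatorname{her}(xx^*)$ for some $x$, and we conjugate by the polar part of $x$.

**(R5)** The Jiang–Su algebra $\mathcal Z$ has a unique tracial state $\operatorname{tr}$, and $\pi_{\operatorname{tr}}(\mathcal Z)''$ is the hyperfinite II$_1$ factor $\mathcal R$. It contains a unital copy of $C[0,1]$ on which $\operatorname{tr}$ is Lebesgue measure [Rø2, Theorem 2.1]. There are isomorphisms $\kappa_m:C\otimes\mathcal Z\to C$ with
$$\kappa_m(c\otimes1)\to c\quad(c\in C),\qquad \tau\circ\kappa_m=\tau\otimes\operatorname{tr}\quad(\tau\in T(C)).$$
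This restates the fact that some isomorphism $C\to C\otimes\mathcal Z$ is approximately unitarily equivalent to $c\mapsto c\otimes1$ [TW, Theorem 2.2].

### Approximation

**(A1)** *Excision* [AAP, Proposition 2.2]. If $\lambda$ is a pure state of $D$, $F\subseteq D^\dagger$ is finite and $\delta>0$, there is a positive contraction $x\in D$ with $\lambda(x)=1$ and $\|x(d-\lambda(d)1)x\|<\delta$ for $d\in F$.

**(A2)** *Glimm's lemma* [BO, Proposition 1.7.1]. Let $C\subseteq B(\mathcal H)$ be a separable unital subalgebra containing no nonzero compact operator, with $\mathcal H$ separable. Every u.c.p. map $C\to M_m$ is a pointwise limit of maps $c\mapsto[\langle\eta_k,c\eta_l\rangle]_{k,l}$ with $\eta_1,\dots,\eta_m\in\mathcal H$.

**(A3)** *Connes' theorem* [Co]. If $A$ is separable and nuclear and $\mu\in T(A)$, then $\pi_\mu(A)''$ is hyperfinite. In particular it has a trace-preserving embedding into $\mathcal R$.

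**(A4)** *Lazar–Lindenstrauss* [LL, §5]. Let $X$ be a compact metrizable Choquet simplex, $G$ a finite set of continuous affine functions on $X$, and $\varepsilon>0$. There are $x_1,\dots,x_k\in X$ and continuous affine functions $f_i\geq0$ with $\sum_i f_i=1$ and $\|g-\sum_ig(x_i)f_i\|<\varepsilon$ for $g\in G$. Replacing $f_i$ by $(1-t)f_i+t/k$ for small $t>0$, we may take each $f_i$ strictly positive.

### KK-theory

Let $A$ be separable, nuclear and KK-contractible, and let $0\to I\to D\xrightarrow{q}A\to0$ be an extension with $D$ separable. The Kasparov product gives $KK(A,I)=KK^1(A,I)=0$.

Put $H_I=\ell^2\otimes I$ and $E=I\oplus H_I$. Write $\mathcal L(E)$ and $\mathcal K(E)$ for the adjointable and compact operators on this Hilbert $I$-module. For a homomorphism $\sigma:A\to\mathcal L(H_I)$, define
$$\rho_\sigma:D\to\mathcal L(E),\qquad \rho_\sigma(d)(x,\xi)=(dx,\ \sigma(q(d))\xi).\tag{1}$$

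**(K1)** There are $\sigma$ and a homomorphism $s:A\to\mathcal L(E)$ with $s(q(d))-\rho_\sigma(d)\in\mathcal K(E)$ for all $d\in D$.

This says that the extension splits after stabilizing and adding a split extension. It is the meaning of the vanishing of its class in $\operatorname{Ext}(A,I)\cong KK^1(A,I)$; see [Ka] or [Bl, §§15.6–15.8, 17.6].

**(K2)** If $\varphi,\psi:A\to D$ are homomorphisms with $q\varphi=q\psi=\mathrm{id}_A$, there are $\sigma$ and unitaries $u_m\in1+\mathcal K(E)$ with
$$\|u_m\rho_\sigma(\varphi(a))-\rho_\sigma(\psi(a))u_m\|\to0\qquad(a\in A).$$

This is the Dadarlat–Eilers description of the zero class in $KK(A,I)$ [DE, Theorem 3.8], applied to the Cuntz pair $(\varphi\oplus0,\psi\oplus0)$. In neither statement do we need any information about $\sigma$.

### Range of the invariant

The following is used only for Theorem A(2).

**(T)** [Ts, Theorem 5.1]. Let $X$ be a topological cone with a compact metrizable Choquet simplex as a base, and let $\Sigma:X\to[0,\infty]$ be linear, lower semicontinuous, and zero only at $0$. Then $(X,\Sigma)\cong(\widetilde T(C),\Sigma_C)$ for some simple inductive limit $C$ of a sequence of Razak algebras.

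## 3. Set-up

Call $B\in\mathcal P$ *normalized* if every trace in $\widetilde T(B)$ is bounded and $T(B)$ is a weak\*-compact Choquet simplex. We shall deduce Theorem A from the following.

**Theorem B.** *Let $A$ be separable, simple, nuclear and KK-contractible, let $B\in\mathcal P$ be normalized, and let $\gamma:T(B)\to T(A)$ be continuous and affine. There is a homomorphism $\varphi:A\to B$ with $\tau\circ\varphi=\gamma(\tau)$ for all $\tau\in T(B)$. It is unique up to approximate unitary equivalence by unitaries in $B^\dagger$.*

Fix such $A$, $B$ and $\gamma$ until Theorem B is proved. Since $A$ has a tracial state and $K_0(A)=0$, it has no nonzero projections. So it is non-unital and non-elementary.

For $b\in B$ put $\|b\|_{2,\tau}=\tau(b^*b)^{1/2}$ and $\|b\|_2=\sup_{\tau\in T(B)}\|b\|_{2,\tau}$. Let $B_\omega$ be the norm ultrapower, and let
$$J=\{(b_n)\in B_\omega:\lim_\omega\|b_n\|_2=0\}$$
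be the trace-kernel ideal. A homomorphism $\theta$ from $A$ to $B_\omega$ or to $B_\omega/J$ *induces $\gamma$* if
$$\lim_\omega\sup_{\tau\in T(B)}|\tau(b_n)-\gamma(\tau)(a)|=0\tag{2}$$
whenever $a\in A$ and $(b_n)$ represents $\theta(a)$. Such a homomorphism is nonzero, hence injective.

## 4. Lifting

In this section $\theta:A\to B_\omega/J$ is a homomorphism inducing $\gamma$. Any separable C\*-subalgebra $D\subseteq B_\omega$ whose image in $B_\omega/J$ is $\theta(A)$ gives an extension
$$0\to I\to D\xrightarrow{q}A\to0,\qquad I=D\cap J,\qquad \theta(q(d))=d+J.$$

**Lemma 1.** *Let $D$ be as above, let $\sigma:A\to\mathcal L(H_I)$ be any homomorphism, and let $\rho=\rho_\sigma$ be as in (1). There is a homomorphism $\Lambda:\mathcal K(E)\to J$ such that*
$$\Lambda(\rho(x))=x,\qquad\Lambda(\rho(d)k)=d\,\Lambda(k),\qquad\Lambda(k\rho(d))=\Lambda(k)\,d\tag{3}$$
*for all $x\in I$, $d\in D$ and $k\in\mathcal K(E)$.*

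*Proof.* Fix a pure state $\lambda_0$ of $A$. Then $\lambda=\lambda_0\circ q$ is a pure state of $D$. Extend $q$, $\sigma$, $\lambda_0$ and $\lambda$ unitally to the unitizations.

**Step 1.** *Given $c\in M_N(J)_+$, a finite set $F\subseteq D^\dagger$ and $\varepsilon>0$, there is a row $r\in M_{1,N}(B_\omega)$ with $\|r^*dr-\lambda(d)c\|<\varepsilon$ for $d\in F$.*

We may assume that $c$ and the elements of $F$ are contractions. Let $0<\delta<\min(1,\varepsilon/7)$, take $x$ as in (A1), and put $y=(x-(1-\delta))_+\in D$. Since $\|q(x)\|=1$, we have $q(y)\neq0$. As $A$ is simple and $T(B)$ is compact,
$$t:=\min_{\tau\in T(B)}\gamma(\tau)(q(y))>0.$$

Represent $x$ and $c$ by positive contractions $x_n\in B$ and $c_n\in M_N(B)$, and put $y_n=(x_n-(1-\delta))_+$. By (2), and because $c\in M_N(J)$, for $\omega$-almost all $n$ we have
$$d_\tau((c_n-\delta)_+)\le\delta^{-2}\tau(c_n^2)<t/2<\tau(y_n)\le d_\tau(y_n)\qquad(\tau\in T(B)).$$
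For these $n$, (R2) gives $r_n\in M_{1,N}(B)$ with $r_n^*r_n=(c_n-2\delta)_+$ and $r_nr_n^*\in\operatorname{her}(y_n)$. The second condition gives $\|r_n-x_nr_n\|\le\delta$. So the contraction $r=(r_n)$ satisfies, for $d\in F$,
$$\|r^*(d-\lambda(d)1)r\|\le\|x(d-\lambda(d)1)x\|+4\delta\le5\delta .$$
Since $\|r^*r-c\|\le2\delta$, Step 1 follows.

**Step 2.** *Given a completely positive map $\alpha:A^\dagger\to M_n(J)$, a finite set $F\subseteq D^\dagger$ and $\varepsilon>0$, there is $v\in M_{1,n}(B_\omega)$ with $\|v^*dv-\alpha(q(d))\|<\varepsilon$ for $d\in F$.*

By nuclearity of $A^\dagger$ we may assume that $\alpha=\beta\circ\chi$, with $\chi:A^\dagger\to M_m$ u.c.p. and $\beta:M_m\to M_n(J)$ completely positive.

Let $(\pi,\mathcal H,\eta)$ be the GNS triple of $\lambda_0$. The ideal $\pi^{-1}(\mathcal K(\mathcal H))$ of $A^\dagger$ meets $A$ trivially, because $A$ is simple and non-elementary. It is therefore zero, because $A$ is non-unital. So (A2) applies to $\chi$. The vectors $\pi(q(d))\eta$, $d\in D$, are dense in $\mathcal H$, so there are $d_1,\dots,d_m\in D$ with
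$$\Big\|\alpha(q(d))-\sum_{k,l}\lambda(d_k^*dd_l)\,\beta(e_{kl})\Big\|<\varepsilon/2\qquad(d\in F).$$

Apply Step 1 to the positive matrix $c=[\beta(e_{kl})]\in M_m(M_n(J))$ and the elements $d_k^*dd_l$. We obtain $r=(r_1,\dots,r_m)$, with $r_k\in M_{1,n}(B_\omega)$, such that
$$\|r_k^*d_k^*dd_lr_l-\lambda(d_k^*dd_l)\beta(e_{kl})\|<\varepsilon/(2m^2)$$
for all $k,l$ and $d\in F$. Take $v=\sum_kd_kr_k$.

**Step 3.** *There is a linear map $V:H_I\to J$ with*
$$V(\xi)^*\,d\,V(\xi')=\langle\xi,\sigma(q(d))\xi'\rangle\qquad(\xi,\xi'\in H_I,\ d\in D^\dagger).\tag{4}$$

Let $(\xi_i)$ be a dense sequence in $H_I$. For each $n$, the map $a\mapsto[\langle\xi_i,\sigma(a)\xi_j\rangle]_{i,j\le n}$ is completely positive from $A^\dagger$ to $M_n(I)$. By Step 2, any finitely many of the equations
$$v_i^*dv_j=\langle\xi_i,\sigma(q(d))\xi_j\rangle$$
have approximate solutions $v_i\in B_\omega$. Including $d=1$ ensures that $\|v_i\|\le\|\xi_i\|+1$. Since $D^\dagger$ is separable, the $\varepsilon$-test gives an exact solution of all the equations.

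By the equations with $d=1$, the assignment $\xi_i\mapsto v_i$ extends to a linear isometry $V$, and (4) follows by continuity. The range of $V$ lies in $J$ because $V(\xi)^*V(\xi)\in I\subseteq J$.

**Step 4.** *Construction of $\Lambda$.*

Let $z=dV(\xi)-V(\sigma(q(d))\xi)$. Expanding $z^*z$ by (4) gives $z=0$. In particular $xV(\xi)=0$ for $x\in I$. It follows that
$$U:E\to J,\qquad U(x,\xi)=x+V(\xi),$$
satisfies
$$U(\zeta)^*U(\zeta')=\langle\zeta,\zeta'\rangle,\qquad dU(\zeta)=U(\rho(d)\zeta)\qquad(\zeta,\zeta'\in E,\ d\in D).\tag{5}$$
The first identity implies $U(\zeta x)=U(\zeta)x$ for $x\in I$, again by expanding a square.

The closed span of $U(E)U(E)^*$ is thus a C\*-subalgebra of $J$. It acts faithfully on $U(E)\cong E$ by left multiplication, with $U(\zeta)U(\zeta')^*$ acting as the rank-one operator $\Theta_{\zeta,\zeta'}$. The inverse of this action is a homomorphism
$$\Lambda:\mathcal K(E)\to J,\qquad\Lambda(\Theta_{\zeta,\zeta'})=U(\zeta)U(\zeta')^*.$$
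For $x,y\in I$ we have $\rho(xy^*)=\Theta_{(x,0),(y,0)}$, which gives the first identity in (3). The second follows from (5), and the third by taking adjoints. ∎

**Proposition 2.** *The homomorphism $\theta$ lifts to a homomorphism $A\to B_\omega$. Any two lifts are approximately unitarily equivalent by unitaries in $1+J$.*

*Proof. Existence.* Choose any $D$ as above. Take $\sigma$ and $s$ from (K1), and then $\rho$ and $\Lambda$ from Lemma 1. For $d\in D$ put
$$k_d=s(q(d))-\rho(d)\in\mathcal K(E),\qquad\Psi(d)=d+\Lambda(k_d).$$
The map $\Psi$ is linear and preserves adjoints. Since $s\circ q$ and $\rho$ are multiplicative,
$$k_{dd'}=\rho(d)k_{d'}+k_d\rho(d')+k_dk_{d'},$$
so $\Psi$ is multiplicative by (3). For $x\in I$ we have $\Psi(x)=x-\Lambda(\rho(x))=0$. Hence $\Psi$ descends to a homomorphism on $D/I=A$. This lifts $\theta$, because $\Lambda$ takes values in $J$.

*Uniqueness.* Let $\varphi$ and $\psi$ be lifts, and put $D=C^*(\varphi(A),\psi(A))$. Take $\sigma$ and $u_m=1+k_m$ from (K2), and then $\rho$ and $\Lambda$ from Lemma 1. The elements $w_m=1+\Lambda(k_m)$ are unitaries in $1+J$. Since $\varphi(a)-\psi(a)\in I$, (3) gives
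$$\begin{aligned}w_m\varphi(a)-\psi(a)w_m&=\Lambda\big(\rho(\varphi(a)-\psi(a))+k_m\rho(\varphi(a))-\rho(\psi(a))k_m\big)\\&=\Lambda\big(u_m\rho(\varphi(a))-\rho(\psi(a))u_m\big)\longrightarrow0.\qquad∎\end{aligned}$$

## 5. Maps modulo the trace-kernel ideal

This section does not use KK-theory.

**Proposition 3.** *There is a homomorphism $\theta:A\to B_\omega/J$ inducing $\gamma$.*

*Proof.* Let $F\subseteq A$ be finite and $\varepsilon>0$. As $A$ is separable, it suffices to find a c.p.c. map $\varphi:A\to B$ with
$$\|\varphi(a)\varphi(b)-\varphi(ab)\|_2<\varepsilon,\qquad\sup_{\tau\in T(B)}|\tau(\varphi(a))-\gamma(\tau)(a)|<\varepsilon\qquad(a,b\in F).\tag{6}$$
By (A4) there are $\tau_1,\dots,\tau_k\in T(B)$ and strictly positive continuous affine functions $f_i$ on $T(B)$ with $\sum_i f_i=1$ and
$$\sup_\tau\Big|\gamma(\tau)(a)-\sum_if_i(\tau)\gamma(\tau_i)(a)\Big|<\varepsilon\qquad(a\in F).$$

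Extend each $f_i$ linearly to $\widetilde T(B)$. By (R3) there are pairwise orthogonal positive contractions $c_i\in B\otimes\mathcal K$ with $d_\tau(c_i)=f_i(\tau)$. Every $\tau\in T(B)$ has norm one on $\operatorname{her}(\sum_i c_i)$, so by (R4) we may assume that $c_i\in B$. By Dini's theorem, $\tau(c_i^{1/m})\to f_i(\tau)$ uniformly on $T(B)$. Consequently $\|c_i^{1/m}-c_i^{2/m}\|_2\to0$.

By (A3) there is a homomorphism $A\to\mathcal R\subseteq\mathcal R^\omega$ with trace $\gamma(\tau_i)$. Lift it through the surjection $\ell^\infty(\mathcal Z)\to\mathcal R^\omega$ to c.p.c. maps $\mu_{i,m}:A\to\mathcal Z$. As $m\to\omega$, these are asymptotically multiplicative in $\|\cdot\|_{2,\operatorname{tr}}$, and $\operatorname{tr}\circ\mu_{i,m}\to\gamma(\tau_i)$ pointwise. With $\kappa_1$ from (R5), put
$$\varphi_m(a)=\kappa_1\Big(\sum_ic_i^{1/m}\otimes\mu_{i,m}(a)\Big).$$
Since the $c_i$ are orthogonal, the maps $\varphi_m$ are c.p.c. and asymptotically multiplicative in $\|\cdot\|_2$. Moreover $\tau(\varphi_m(a))\to\sum_if_i(\tau)\gamma(\tau_i)(a)$ uniformly in $\tau$. So $\varphi_m$ satisfies (6) for $\omega$-almost all $m$. ∎

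**Proposition 4.** *If $\varphi,\psi:A\to B_\omega$ are homomorphisms inducing $\gamma$, there is a unitary $u\in(B^\dagger)_\omega$ with $u\varphi(a)u^*-\psi(a)\in J$ for all $a\in A$.*

*Proof.* Represent $\varphi$ and $\psi$ by c.p.c. maps $\varphi_n,\psi_n:A\to B$. Fix a finite set $F\subseteq A$ of contractions and $\varepsilon>0$. For $h\in B_{sa}$ and $\tau\in T(B)$ put
$$g_n(h,\tau)=\sum_{a\in F}\|e^{ih}\varphi_n(a)-\psi_n(a)e^{ih}\|_{2,\tau}^2 .$$
This is continuous and affine in $\tau$, and bounded by $4|F|$. By the $\varepsilon$-test, it suffices to find, for $\omega$-almost all $n$, an $h$ with $\sup_\tau g_n(h,\tau)<\varepsilon$.

**Step 1: one trace at a time.** *For $\omega$-almost all $n$, every $\tau\in T(B)$ admits an $h$ with $g_n(h,\tau)<\varepsilon$.*

Otherwise there are $\tau_n\in T(B)$ with $\inf_hg_n(h,\tau_n)\geq\varepsilon$ for $\omega$-almost all $n$. Let $(M,\tau_M)$ be the tracial ultraproduct of the algebras $M_n=\pi_{\tau_n}(B)''$. Composing $\varphi$ and $\psi$ with the canonical surjection $B_\omega\to M$ gives homomorphisms $\bar\varphi,\bar\psi:A\to M$. Both pull $\tau_M$ back to $\mu=\gamma(\lim_\omega\tau_n)$, so they extend to unital normal homomorphisms on $N=\pi_\mu(A)''$.

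Let $z=(z_n)\in M$ be a central positive contraction. Then $\sup\{\|wz_nw^*-z_n\|_{2,\tau_n}: w\in M_n\text{ unitary}\}\to0$ along $\omega$. By Dixmier averaging we may therefore take each $z_n$ to be a central positive contraction. Then $\tau_n(z_n\,\cdot)$ is a trace on $B$ of norm at most one, and (2) gives
$$\tau_M(z\bar\varphi(a))=\tau_M(z\bar\psi(a))$$
for $a\in A$, hence for $a\in N$.

So $\bar\varphi$ and $\bar\psi$ agree under the centre-valued trace of $M$. Their restrictions to any finite-dimensional subalgebra of $N$ are therefore unitarily equivalent. As $N$ is hyperfinite by (A3), some unitary $w\in M$ satisfies
$$\sum_{a\in F}\|w\bar\varphi(a)-\bar\psi(a)w\|_{2,\tau_M}^2<\varepsilon .$$
Write $w=e^{i\bar h}$ with $\bar h\in M_{sa}$, and lift $\bar h$ to a bounded sequence $(h_n)$ in $B_{sa}$. Then $\lim_\omega g_n(h_n,\tau_n)<\varepsilon$, a contradiction.

**Step 2: all traces at once.** Fix $n$ as in Step 1 and write $g=g_n$. By compactness of $T(B)$ there are $h_1,\dots,h_k$ such that the compact convex set
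$$\{(g(h_1,\tau),\dots,g(h_k,\tau)):\tau\in T(B)\}\subseteq\mathbb R^k$$
is disjoint from $[\varepsilon,\infty)^k$. Separating these sets by a hyperplane gives $t_j\ge0$ with $\sum_j t_j=1$ and $\sup_\tau\sum_jt_jg(h_j,\tau)<\varepsilon$. Discard the indices with $t_j=0$.

Choose disjoint closed intervals in $[0,1]$ of lengths slightly less than the $t_j$, and a continuous $h:[0,1]\to B_{sa}$ equal to $h_j$ on the $j$-th interval. Since $g$ is bounded, we can arrange that
$$\sup_\tau\int_0^1g(h(s),\tau)\,ds<\varepsilon.$$
Regard $h$ as an element of $B\otimes C[0,1]\subseteq B\otimes\mathcal Z$, as in (R5). The integral equals
$$\sum_{a\in F}\|e^{ih}(\varphi_n(a)\otimes1)-(\psi_n(a)\otimes1)e^{ih}\|^2_{2,\tau\otimes\operatorname{tr}}.$$
By the two properties of $\kappa_m$ in (R5), we get $\sup_\tau g(\kappa_m(h),\tau)<\varepsilon$ for large $m$. ∎

## 6. Proofs of the theorems

*Proof of Theorem B.* Propositions 3 and 2 give a homomorphism $A\to B_\omega$ inducing $\gamma$. By Propositions 4 and 2, any two such homomorphisms are approximately unitarily equivalent in $(B^\dagger)_\omega$. It remains to pass from $B_\omega$ to $B$.

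Call a sequence of c.p.c. maps $\varphi_n:A\to B$ a *$\gamma$-sequence* if, for all $a,b\in A$,
$$\|\varphi_n(ab)-\varphi_n(a)\varphi_n(b)\|\to0,\qquad\sup_\tau|\tau(\varphi_n(a))-\gamma(\tau)(a)|\to0\qquad(n\to\infty).$$
One exists: take a c.p.c. lift of a homomorphism $A\to B_\omega$ inducing $\gamma$, and use separability of $A$ to pass to a subsequence.

For finite $F\subseteq A$, consider the pseudometric
$$\operatorname{dist}_F(\varphi,\psi)=\inf_{u}\max_{a\in F}\|u\varphi(a)u^*-\psi(a)\|,$$
where $u$ ranges over the unitaries of $B^\dagger$. Unitaries in $(B^\dagger)_\omega$ lift to sequences of unitaries, so any two $\gamma$-sequences satisfy
$$\lim_\omega\operatorname{dist}_F(\varphi_n,\psi_n)=0.\tag{7}$$
Applied to constant sequences, this proves uniqueness.

For existence, let $(\varphi_n)$ be a $\gamma$-sequence. It is Cauchy for every $\operatorname{dist}_F$, since otherwise two of its subsequences would violate (7). Choose increasing finite sets $F_k$ with dense union in $A$, and $n_1<n_2<\cdots$ with $\operatorname{dist}_{F_k}(\varphi_{n_k},\varphi_{n_{k+1}})<2^{-k}$. Conjugating these maps successively by unitaries gives a $\gamma$-sequence $(\varphi_k')$ with
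$$\|\varphi'_{k+1}(a)-\varphi'_k(a)\|<2^{-k}\qquad(a\in F_k).$$
It converges pointwise to the required homomorphism. ∎

*Proof of Theorem A.* (1) Now let $A$, $B$ and $\Gamma$ be as in Theorem A, so that $A,B\in\mathcal P$. Fix a nonzero positive $e$ in the Pedersen ideal of $A$, and put $f(\tau)=\tau(e)$. By (R3) there are hereditary subalgebras $A_0\subseteq A\otimes\mathcal K$ and $B_0\subseteq B\otimes\mathcal K$ with
$$\|\tau|_{A_0}\|=f(\tau)\quad(\tau\in\widetilde T(A)),\qquad\|\tau|_{B_0}\|=f(\Gamma(\tau))\quad(\tau\in\widetilde T(B)).$$
Every nonzero trace has infinite norm on a stable algebra. So (R4), applied inside $A\otimes\mathcal K\otimes\mathcal K$ and $B\otimes\mathcal K\otimes\mathcal K$, gives trace-preserving isomorphisms
$$A_0\otimes\mathcal K\cong A\otimes\mathcal K,\qquad B_0\otimes\mathcal K\cong B\otimes\mathcal K.\tag{8}$$
In particular, $A_0$ and $B_0$ are KK-contractible members of $\mathcal P$. By (R1) they are normalized, and $\Gamma$ restricts to an affine homeomorphism $\gamma:T(B_0)\to T(A_0)$.

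Theorem B gives homomorphisms $\varphi:A_0\to B_0$ and $\psi:B_0\to A_0$ inducing $\gamma$ and $\gamma^{-1}$. It also shows that $\psi\varphi$ and $\varphi\psi$ are approximately unitarily equivalent to the identity maps. By Elliott's intertwining argument [Rø1, Corollary 2.3.4], $\varphi$ is then approximately unitarily equivalent to an isomorphism, which still induces $\gamma$.

By (8) we obtain an isomorphism $\Phi_0:A\otimes\mathcal K\to B\otimes\mathcal K$ inducing $\Gamma$. The hereditary subalgebra $H=\Phi_0(A\otimes e_{11})$ satisfies
$$\|\tau|_H\|=\Sigma_A(\Gamma(\tau))=\Sigma_B(\tau)=\|\tau|_{B\otimes e_{11}}\|\qquad(\tau\in\widetilde T(B)).$$
So (R4) gives a trace-preserving isomorphism $H\to B$. Its composition with $a\mapsto\Phi_0(a\otimes e_{11})$ is the required isomorphism $\Phi$.

(2) By (R1) and (T), there is a simple inductive limit $C$ of Razak algebras with the same invariant as $A$. In the extension
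$$0\to C_0((0,1),M_{k(n+1)})\to R(k,n)\to M_k\to0,$$
the boundary map $\mathbb Z\to\mathbb Z$ is multiplication by $\pm((n+1)-n)=\pm1$. Hence $K_*(R(k,n))=0$, and so $K_*(C)=0$. As an inductive limit of type I algebras, $C$ satisfies the UCT [Bl, §§22.3, 23.1], so it is KK-contractible.

The same extension and [WZ, Propositions 2.3 and 2.9] show that $C$ has nuclear dimension at most $2$. It has a nonzero trace, so it is stably projectionless, as noted after Theorem A. By (1), $A\cong C$. ∎

As in [EGLN], it follows that $\mathcal W\otimes\mathcal W\cong\mathcal W$: both algebras satisfy the hypotheses of Theorem A and have a single ray of traces, all bounded.
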